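\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,float,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\re}{Re}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\title{The second singular value of the riffle shuffle\\ via Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of the riffle shuffle have long been known, but its transition operator is not normal and they do not determine its singular values. We find the asymptotics of the largest nontrivial singular value of $k$ riffle shuffles of $n$ cards. This number is the maximal correlation between a statistic of the deck before shuffling and a statistic of the deck afterwards. We show that it drops from $1$ to $0$ at $k=\frac12\log_2 n$, in a window of bounded width, and we give the limit profile explicitly. We also show that a riffle shuffle followed by an inverse riffle shuffle has spectral gap asymptotic to $2\pi^2/n$. Our results lead to exact asymptotics for the gap of the additive reversibilization, for Chatterjee's spectral gap, and for Paulin's pseudo spectral gap.
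\end{abstract}

\noindent\textbf{\small Keywords:} {\small riffle shuffles, singular values, maximal correlation, cutoff, spectral gap, nonreversible Markov chains}

\tableofcontents

\section{Introduction}

We regard a permutation $\tau\in\mathfrak{S}_n$ as an arrangement of $n$ cards, with card $c$ in position $\tau(c)$, and we write $\des(\tau)$ for the number of $i$ such that $\tau(i)>\tau(i+1)$. An \textit{$a$-shuffle} cuts the deck into $a$ packets of multinomial sizes and interleaves the packets uniformly at random. The case $a=2$ is the Gilbert--Shannon--Reeds \textit{riffle shuffle}. Bayer and Diaconis \cite{BD} showed that an $a$-shuffle replaces $\tau$ by $\sigma\tau$ with probability
\begin{equation}\label{e-BD}
Q_a(\sigma)=\frac{1}{a^n}\binom{a+n-1-\des(\sigma)}{n},
\end{equation}
and that $k$ riffle shuffles amount to one $2^k$-shuffle.

Give $\mathfrak{S}_n$ the uniform measure, let $(P_af)(\tau)\coloneqq\sum_\sigma Q_a(\sigma)f(\sigma\tau)$, and define
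\[
\rho_n(a)\coloneqq\max\bigl\{\,\|P_af\|:\|f\|=1\text{ and }f\text{ has mean }0\,\bigr\},
\]
where $\|\cdot\|$ is the $L^2$ norm. Thus $\rho_n(a)$ is the second largest singular value of $P_a$. It is also the \textit{maximal correlation} \cite{Renyi} of the shuffle: the largest correlation between any statistic of a uniformly random deck and any statistic of the same deck after an $a$-shuffle. Its square is the best constant by which an $a$-shuffle contracts the $\chi^2$-distance to uniform, over all initial distributions. The problem addressed here is to determine the size of $\rho_n(a)$.

The eigenvalues of $P_a$ are the numbers $a^{-j}$ with $0\le j\le n-1$ \cite{BD,Hanlon}, and Bidigare, Hanlon, and Rockmore \cite{BHR} extended this result to walks on hyperplane arrangements. Singular values are harder to find, since the entries of $P_a$ depend on descents whereas those of its adjoint depend on inverse descents. Reiner, Saliola, and Welker \cite{RSW} studied them for walks with fixed packet sizes. For the top-to-random shuffle they were found by Dieker and Saliola \cite{DS}, and further families were treated by Lafreni\`ere \cite{Laf}. The riffle shuffle mixes different packet sizes and is not covered by these results. J\'onsson and Trefethen \cite{JT} stressed the role of its non-normality, but the only earlier estimates of $\rho_n(a)$ known to us are the immediate ones,
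\[
\frac1a\le\rho_n(a)\le\sum_{\sigma\in\mathfrak{S}_n}\Bigl|Q_a(\sigma)-\frac1{n!}\Bigr|.
\]
These leave open whether $\rho_n(2^k)$ becomes small after a bounded number of shuffles, after $\frac32\log_2n$ shuffles, or somewhere in between.

Our main result (Theorem \ref{t-profile}) states that if $a/\sqrt n\to\xi$, then
\begin{equation}\label{e-profile}
\rho_n(a)^2\longrightarrow\int_0^1e^{-4\pi^2\xi^2y(1-y)}\,dy.
\end{equation}
The maximal correlation therefore has a cutoff at $\frac12\log_2n$ riffle shuffles. Compare this with the known thresholds $\log_2n$ for relative entropy \cite{SGO,TT}, $\frac32\log_2n$ for total variation \cite{Aldous,BD}, and $2\log_2n$ for separation \cite{AD,BD}. Before the cutoff we obtain (Theorem \ref{t-few})
\begin{equation}\label{e-few}
1-\rho_n(a)^2\sim\frac{2\pi^2(a^2-1)}{3n}\qquad\text{whenever }2\le a=o(\sqrt n).
\end{equation}

\subsection{Spectral gaps}\label{ss-gaps}

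For a nonreversible chain, several quantities compete for the name ``spectral gap''. Let $P\coloneqq P_2$, acting on functions of mean $0$. We will consider the following four:
\begin{itemize}
\item The \textit{multiplicative gap} $\gamma_\times\coloneqq1-\|P\|^2$ of Fill \cite{Fill}. This is the gap of the reversible chain which performs a riffle shuffle and then an inverse riffle shuffle.
\item The \textit{additive gap} $\gamma_+\coloneqq\min_{\|f\|=1}\re\langle(I-P)f,f\rangle$. This is the gap of the reversible chain which chooses between a riffle shuffle and an inverse riffle shuffle with a fair coin.
\item \textit{Chatterjee's gap} $\gamma_{\mathrm C}\coloneqq\min_{\|f\|=1}\|(I-P)f\|$, which governs the convergence of empirical averages \cite{Chatterjee}.
\item Paulin's \textit{pseudo spectral gap} $\gamma_{\mathrm{ps}}\coloneqq\max_{k\ge1}(1-\|P^k\|^2)/k$, which governs concentration inequalities \cite{Paulin}.
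\end{itemize}
The largest eigenvalue of $P$ is $1/2$ for every $n\ge2$. Nevertheless, all four gaps tend to $0$, and Theorem \ref{t-gaps} gives the asymptotics of each.

Let us describe the method. We realize functions on $\mathfrak{S}_n$ as functions of the cyclic order of $n+1$ points on a circle, so that an $a$-shuffle multiplies every point by $a$. We must then bound scalar products $\langle F(ax),g(x)\rangle$ in which $g$ depends only on the cyclic order. In the Fourier basis, $F(ax)$ lives on the sparse lattice $a\mathbb{Z}^{n+1}$. On the other hand, $g$ is unchanged when all of the points are moved by the same diffeomorphism of the circle, so it is orthogonal to a large family of divergences. Subtracting a divergence from $F(ax)$ preserves the scalar product while moving Fourier mass off the lattice, and orthogonality tells us how much the norm has decreased. Different choices of divergence give \eqref{e-profile} and \eqref{e-few}.

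\subsection{Outline}

Section \ref{s-back} sets up the circle model and collects the lemmas that we need, including the lower bounds that come from following one card. In Section \ref{s-outside} we prove a general upper bound and specialize it in two ways, obtaining \eqref{e-few} as well as a bound valid after the cutoff. Section \ref{s-window} contains the proof of \eqref{e-profile}, and Section \ref{s-gaps} treats the four spectral gaps. Some questions that our method does not settle are stated as conjectures in Section \ref{s-conj}.

\section{Fourier background}\label{s-back}

Throughout, $n\ge2$ and $N\coloneqq n+1$. Let $\T\coloneqq\mathbb{R}/\mathbb{Z}$, and give $\T^N$ its Haar probability measure and coordinates $x_0,x_1,\dots,x_n$. Norms and scalar products are those of the complex space $L^2(\T^N)$. We write
\[
e(t)\coloneqq e^{2\pi it},\qquad e_\eta(x)\coloneqq e(\eta\cdot x),\qquad\partial_c\coloneqq\frac{\partial}{\partial x_c},\qquad D_c\coloneqq\frac{\partial_c}{2\pi i}.
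\]
The \textit{frequencies} of a function are the $\eta\in\mathbb{Z}^N$ at which its Fourier coefficient is nonzero. Let $\F$ be the closed span of the $e_\eta$ with $\eta\ne0$ and $\sum_c\eta_c=0$. This is the space of functions of mean $0$ that are invariant under simultaneous rotation of all coordinates. Every such $\eta$ has at least two nonzero entries, so $|\eta|^2\ge2$.

\subsection{Shuffles and points on a circle}

For $x\in\T^N$ with distinct coordinates, let $\ord(x)\in\mathfrak{S}_n$ send $c$ to the rank of the fractional part $\{x_c-x_0\}$ among $\{x_1-x_0\},\dots,\{x_n-x_0\}$. Since $\ord(x)$ is uniformly distributed, we may identify $L^2(\mathfrak{S}_n)$ with the space $\A$ of functions of $\ord(x)$. Let $T$ be the orthogonal projection onto $\A$, and let $K_a$ be the isometry given by $(K_aF)(x)\coloneqq F(ax)$, so that $K_ae_\eta=e_{a\eta}$.

Part (a) of the next lemma restates the geometric description of an $a$-shuffle in \cite{BD}. Cyclic orders also appear in Fulman's work on shuffles with cuts \cite{Fulman}.

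\begin{lem}\label{l-model}
Let $a\ge1$. Then:
\begin{enumerate}
\item[\normalfont(a)] $P_a=TK_a$ on $\A$.
\item[\normalfont(b)] $P_a^*=K_a^*$ on $\A$, and $TK_a=TK_aT$.
\item[\normalfont(c)] $\rho_n(a)=\sup\{\|TK_aF\|:F\in\F,\ \|F\|=1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $y_c=\{x_c-x_0\}$, for $1\le c\le n$, are independent and uniform, and multiplying $x$ by $a$ replaces them with $\{ay_c\}$. By \cite{BD}, the resulting rearrangement of $n$ sorted uniform points has law $Q_a$. It depends only on the set $\{y_1,\dots,y_n\}$, which is independent of $\ord(x)$. This proves (a).

For $g\in\A$, the value $(K_a^*g)(u)$ is the average of $g(x)$ over all $x$ with $ax=u$. By rotation invariance we may take $u_0=x_0=0$. Then $x_c=(\ell_c+u_c)/a$ with $0\le u_c<1$ and $\ell_c\in\{0,\dots,a-1\}$. The points $x_c$ are ordered lexicographically by $(\ell_c,u_c)$, so the average depends only on $\ord(u)$. Hence $K_a^*T=TK_a^*T$, which gives (b).

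If $F\in\F$, then $TF$ has mean $0$ and $TK_aF=P_aTF$. Conversely, every function of mean $0$ in $\A$ lies in $\F$. Part (c) follows.
\end{proof}

\subsection{Divergences}

All of our upper bounds rest on the following supply of functions orthogonal to $\A$.

\begin{lem}\label{l-div}
Let $V(y;x)$ be a smooth complex function on $\T\times\T^N$, and put $V_c(x)\coloneqq V(x_c;x)$. Then $\sum_c\partial_cV_c$ is orthogonal to $\A$.
\end{lem}

\begin{proof}
We may assume that $V$ is real. On the wall $x_c=x_d$ we have $V_c=V_d$, so the vector field $(V_0,\dots,V_n)$ is tangent to every wall. Its flow therefore preserves each connected component $C$ of the complement of the walls. Differentiating the volume of $C$ along the flow gives $\int_C\sum_c\partial_cV_c=0$. Functions in $\A$ are constant on each $C$, and the result follows.
\end{proof}

\subsection{The position of one card}

Define $E_a(x)\coloneqq e(a(x_1-x_0))$ and $\Phi_n(a)\coloneqq\|TE_a\|^2$. Since $E_a=K_aE_1$, Lemma \ref{l-model} gives $TE_a=P_aTE_1$, and so
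\begin{equation}\label{e-lower}
\Phi_n(a)\le\rho_n(a)^2\,\Phi_n(1)\le\rho_n(a)^2.
\end{equation}

\begin{lem}\label{l-one}
We have:
\begin{enumerate}
\item[\normalfont(a)] $\Phi_n(a)\ge1-2\pi^2a^2/(3N)$ for all $a\ge1$.
\item[\normalfont(b)] $\Phi_n(1)=1-2\pi^2/(3N)+O(N^{-2})$.
\item[\normalfont(c)] If $a/\sqrt n\to\xi<\infty$, then $\Phi_n(a)\to\int_0^1e^{-4\pi^2\xi^2y(1-y)}\,dy$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_j$ be the $j$th smallest of $n$ independent uniform points in $[0,1]$, and let $Y_j'$ be an independent copy of $Y_j$. When card $1$ is in position $j$, the value of $TE_a$ is $\E\,e(aY_j)$. Thus
\begin{equation}\label{e-Phi}
\Phi_n(a)=\frac1n\sum_{j=1}^n|\E\,e(aY_j)|^2=\frac1n\sum_{j=1}^n\E\cos\bigl(2\pi a(Y_j-Y_j')\bigr).
\end{equation}
The variable $Y_j$ has the $\mathrm{Beta}(j,N-j)$ distribution. Its variance is $j(N-j)/(N^2(N+1))$, whose average over $j$ is $1/(6N)$, and its fourth central moment is $O(N^{-2})$ uniformly in $j$. Parts (a) and (b) now follow from $1-t^2/2\le\cos t\le1-t^2/2+t^4/24$.

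If $j/n\to y\in(0,1)$, then $\sqrt n(Y_j-j/N)$ is asymptotically normal with variance $y(1-y)$. Bounded convergence in \eqref{e-Phi} yields (c).
\end{proof}

\subsection{A Gaussian comparison}\label{ss-gauss}

Given $M\ge1$ and $\eta\in\mathbb{Z}^N$, define
\[
b_M(y)\coloneqq\sum_{1\le|m|\le M}\frac{e(my)}{4\pi^2m^2}\quad\text{and}\quad q_\eta(x)\coloneqq\sum_{c,d}\eta_c\eta_d\,b_M(x_c-x_d)=\sum_{1\le|m|\le M}\frac{\bigl|\sum_c\eta_ce(mx_c)\bigr|^2}{4\pi^2m^2}.
\]
Also let $p_M(y)\coloneqq2b_M(0)-2b_M(y)$. As $M\to\infty$, the function $p_M(y)$ increases on $[0,1]$ to
\begin{equation}\label{e-bridge}
\frac1{\pi^2}\sum_{m=1}^\infty\frac{1-\cos2\pi my}{m^2}=y(1-y).
\end{equation}
The next lemma will show that the frequency $(1,-1,0,\dots,0)$ is the worst case.

\begin{lem}\label{l-gauss}
If $\eta\in\mathbb{Z}^N$ has at least two nonzero entries and $\lambda$ is real, then
\[
\int_{\T^N}e^{-\lambda^2q_\eta(x)}\,dx\le\int_0^1e^{-\lambda^2p_M(y)}\,dy.
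\]
\end{lem}

\begin{proof}
Let $\Gamma$ be a centered real Gaussian trigonometric polynomial on $\T$ with covariance $2\lambda^2b_M(y-y')$, and set $\phi(j)\coloneqq\int_0^1e^{ij\Gamma(y)}\,dy$. Since $\E\exp(i\sum_c\eta_c\Gamma(x_c))=e^{-\lambda^2q_\eta(x)}$, the left-hand side equals $\E\prod_c\phi(\eta_c)$. Keep two factors with $\eta_c\ne0$ and bound the others by $1$. By the Cauchy--Schwarz inequality, the result is at most
\[
\sup_{j\ne0}\E|\phi(j)|^2=\sup_{j\ne0}\int_0^1e^{-j^2\lambda^2p_M(y)}\,dy,
\]
and this supremum is attained at $j=1$.
\end{proof}

\section{Before and after the cutoff}\label{s-outside}

\subsection{A general upper bound}

Fix $a\ge2$. Let $(\theta_m)_{m\in\mathbb{Z}}$ be nonnegative weights, not all zero, such that $\theta_{-m}=\theta_m$ and $\theta_m=0$ whenever $a\mid m$. Assume that $\sum\theta_m$ and $\sum m^2\theta_m^2$ are finite, and define
\[
\omega\coloneqq\sum_m\theta_m,\qquad r(y)\coloneqq\sum_m\theta_me(my),\qquad s(y)\coloneqq\sum_mm\theta_me(my).
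\]
Let $r_*,s_*\ge0$ be constants such that, for almost all $y$,
\[
\frac1a\sum_{\ell=0}^{a-1}|r(y+\ell/a)|^2\le r_*^2\quad\text{and}\quad\frac1a\sum_{\ell=0}^{a-1}|s(y+\ell/a)|^2\le s_*^2.
\]

\begin{prop}\label{p-main}
Let $R>0$, and suppose that every frequency $\eta$ of $F\in\F$ satisfies $|\eta|^2\ge R$. Then
\[
\|TK_aF\|^2\le\frac{B^2}{1+B^2}\|F\|^2,\qquad\text{where}\qquad B\coloneqq\frac1\omega\Biggl(\sqrt2\,r_*+\frac{s_*}{a}\sqrt{\frac NR}\Biggr).
\]
\end{prop}

\begin{proof}
We may assume that $F$ is a trigonometric polynomial of norm $1$. Let $\Delta\coloneqq\sum_cD_c^2$, which multiplies $e_\zeta$ by $|\zeta|^2$, and let $H\coloneqq\omega^{-1}\Delta^{-1}K_aF$. For every integer $m$, Lemma \ref{l-div} shows that
\[
\sum_cD_c\Bigl(e(-mx_c)\sum_de(mx_d)D_dH\Bigr)=\Delta H+\sum_{c\ne d}e(m(x_d-x_c))(D_cD_d-mD_d)H
\]
is orthogonal to $\A$. Multiply by $\theta_m$ and sum over $m$; the series converges in $L^2$. Because $r$ is even and $s$ is odd, we find that $K_aF+W$ is orthogonal to $\A$, where $W\coloneqq W_1-W_2$ and
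\[
W_1\coloneqq2\sum_{c<d}r(x_d-x_c)D_cD_dH,\qquad W_2\coloneqq\sum_{c<d}s(x_d-x_c)(D_d-D_c)H.
\]

The frequencies of $H$ lie in $a\mathbb{Z}^N$. Consequently, in either sum, each frequency of the term indexed by $(c,d)$ fails to be divisible by $a$ in exactly the coordinates $c$ and $d$. The terms of each sum are therefore orthogonal to one another and to $K_aF$. Moreover, the derivatives of $H$ are invariant under $x_d\mapsto x_d+1/a$, so averaging over these translations gives
\[
\|W_1\|^2\le4r_*^2\sum_{c<d}\|D_cD_dH\|^2\quad\text{and}\quad\|W_2\|^2\le s_*^2\sum_{c<d}\|(D_d-D_c)H\|^2.
\]
Each frequency $\zeta$ of $H$ satisfies $\sum_c\zeta_c=0$ and $|\zeta|^2\ge a^2R$. In particular,
\[
\sum_{c<d}\zeta_c^2\zeta_d^2\le\frac{|\zeta|^4}2\quad\text{and}\quad\sum_{c<d}(\zeta_d-\zeta_c)^2=N|\zeta|^2\le\frac{N|\zeta|^4}{a^2R}.
\]
Since $\|\Delta H\|=1/\omega$, Parseval's identity yields $\|W\|\le\|W_1\|+\|W_2\|\le B$.

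Finally, for any real $t$ we have $TK_aF=T\bigl((1-t)K_aF-tW\bigr)$, whence
\[
\|TK_aF\|^2\le(1-t)^2+t^2B^2.
\]
Taking $t=1/(1+B^2)$ completes the proof.
\end{proof}

\subsection{Few shuffles}

Our first choice of weights uses every available $m$. Write $\kappa_a\coloneqq2\pi^2(a^2-1)/3$.

\begin{thm}\label{t-few}
For all $n\ge2$ and $a\ge2$, we have
\[
\tag{a}1-\rho_n(a)^2\ge\frac1{1+\bigl(\sqrt2+\sqrt{(n+1)/\kappa_a}\bigr)^2},
\]
and, if $2\le a=o(\sqrt n)$ as $n\to\infty$, then
\[
\tag{b}1-\rho_n(a)^2\sim\frac{2\pi^2(a^2-1)}{3n}.
\]
\end{thm}

\begin{proof}
Take $\theta_m=1/m^2$ for $a\nmid m$. Then $\omega=\frac{\pi^2}3(1-a^{-2})$, and we may take $r_*=\omega$. From the sawtooth series $\sum_{m\ne0}e(my)/m=2\pi i(\frac12-\{y\})$ we obtain, for almost all $y\in(0,1)$,
\[
s(y)=2\pi i\Bigl(\frac12-y\Bigr)-\frac{2\pi i}a\Bigl(\frac12-\{ay\}\Bigr)=\frac{2\pi i}a\Bigl(\frac{a-1}2-\lfloor ay\rfloor\Bigr).
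\]
The average of $|s(y+\ell/a)|^2$ over $\ell$ is therefore the constant $(4\pi^2/a^2)(a^2-1)/12=\omega$, so we may take $s_*=\sqrt\omega$. With $R=2$, and noting that $2\omega a^2=\kappa_a$, we get $B=\sqrt2+\sqrt{N/\kappa_a}$. Part (a) follows from Proposition \ref{p-main} and Lemma \ref{l-model} (c).

When $a=o(\sqrt n)$, the right-hand side of (a) is asymptotic to $\kappa_a/n$. In the other direction, \eqref{e-lower} and Lemma \ref{l-one} (a)--(b) give
\[
1-\rho_n(a)^2\le\frac{\Phi_n(1)-\Phi_n(a)}{\Phi_n(1)}\le\frac{\kappa_a/N+O(N^{-2})}{1-O(N^{-1})}\sim\frac{\kappa_a}n.\qedhere
\]
\end{proof}

\subsection{Many shuffles}

When $a$ is large, we use only small values of $m$.

\begin{thm}\label{t-many}
Let $M$ be an integer with $1\le M<a/2$, and suppose that every frequency $\eta$ of $F\in\F$ satisfies $|\eta|^2\ge R>0$. Then
\[
\tag{a}\|TK_aF\|\le\Biggl(\frac1{\sqrt M}+\frac1a\sqrt{\frac{MN}{2R}}\Biggr)\|F\|.
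\]
Moreover, for all $n\ge4$ and $a\ge1$, we have
\[
\tag{b}\rho_n(a)^2\le\frac{4\sqrt{n+1}}a.
\]
\end{thm}

\begin{proof}
Take $\theta_m=1$ for $1\le|m|\le M$ and $\theta_m=0$ otherwise, so that $\omega=2M$. The trigonometric polynomials $|r|^2$ and $|s|^2$ have degree less than $a$, so their averages over $y+\ell/a$ are their constant terms. These are $2M$ and $2(1^2+\dots+M^2)\le2M^3$, respectively. Proposition \ref{p-main} with $r_*^2=2M$ and $s_*^2=2M^3$ gives (a).

Part (b) is trivial if $a<\sqrt N$. Otherwise let $M=\lfloor a/\sqrt N\rfloor$. Then $M\ge a/(2\sqrt N)$, and $M<a/2$ because $N\ge5$. Part (a) with $R=2$ gives $\rho_n(a)\le(\sqrt2+\frac12)(\sqrt N/a)^{1/2}$, and $(\sqrt2+\frac12)^2<4$.
\end{proof}

Theorems \ref{t-few} and \ref{t-many} already establish the cutoff: $\rho_n(2^k)$ tends to $1$ if $k-\frac12\log_2n\to-\infty$, and to $0$ if $k-\frac12\log_2n\to+\infty$.

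\section{Inside the cutoff window}\label{s-window}

\subsection{The limit profile}

We now determine what happens when $a$ has order $\sqrt n$.

\begin{thm}\label{t-profile}
Suppose that $n\to\infty$ and $a/\sqrt n\to\xi\in[0,\infty]$. Then
\[
\rho_n(a)^2\longrightarrow\int_0^1e^{-4\pi^2\xi^2y(1-y)}\,dy,
\]
where the integral is read as $0$ if $\xi=\infty$.
\end{thm}

Some values of the limit are displayed in Table \ref{tb-profile}. Moving one column to the right corresponds to performing one more riffle shuffle.

\renewcommand{\arraystretch}{1.3}
\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\xi$ & $1/8$ & $1/4$ & $1/2$ & $1$ & $2$ & $4$\\
\hline
$\lim\rho_n(a)$ & $0.950$ & $0.821$ & $0.510$ & $0.232$ & $0.113$ & $0.056$\\
\hline
\end{tabular}
\caption{\label{tb-profile}Limiting maximal correlation when $a\sim\xi\sqrt n$}
\end{table}

High frequencies will be handled by Theorem \ref{t-many} (a). For each low frequency $\eta$, we will subtract from $e_{a\eta}$ a divergence whose frequencies stay close to $a\eta$. The remainders for different $\eta$ are then orthogonal, and so can be estimated one at a time.

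\subsection{Low frequencies}

The proof of the next lemma uses Gaussian integration by parts, in the manner of Stein's method \cite{Stein}. Recall the function $q_\eta$ from Section \ref{ss-gauss}, which depends on $M$.

\begin{lem}\label{l-low}
Suppose that $a/\sqrt n\to\xi\in(0,\infty)$, and let $\lambda\coloneqq2\pi\xi$. Fix an integer $M\ge2$ and $\varepsilon>0$. There is a constant $C$ with the following property. For all large $n$ and every $\eta\in\mathbb{Z}^N$ with $0<|\eta|<M$, there is a trigonometric polynomial $Z_\eta$ orthogonal to $\A$ such that:
\begin{enumerate}
\item[\normalfont(a)] Every frequency $\zeta$ of $Z_\eta$ satisfies $|\zeta_c-a\eta_c|\le C$ for all $c$.
\item[\normalfont(b)] $\|e_{a\eta}-Z_\eta\|^2\le\int_{\T^N}e^{-\lambda^2q_\eta}\,dx+\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S\coloneqq\{c:\eta_c\ne0\}$. Both $|S|$ and $\sum_c|\eta_c|$ are less than $M^2$, so all of the estimates below are uniform in $\eta$. Write $q=q_\eta$, and define
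\[
v(y)=v(y;x)\coloneqq\sum_{c\in S}\eta_cb_M(y-x_c)\quad\text{and}\quad G\coloneqq\frac1{\sqrt N}\sum_{d\notin S}v'(x_d),
\]
where primes denote derivatives in $y$. The Fourier series of $b_M$ gives
\begin{equation}\label{e-q}
\sum_{c\in S}\eta_cv(x_c)=\int_0^1v'(y)^2\,dy=-\int_0^1v(y)v''(y)\,dy=q.
\end{equation}
Given $(x_c)_{c\in S}$, the variables $v'(x_d)$ with $d\notin S$ are independent and bounded, with mean $0$ and variance $q$. Hence each conditional moment of $G$ converges, uniformly, to the corresponding moment of a centered normal variable with variance $q$. In particular, $G$ is bounded in $L^p$ for every $p<\infty$.

\smallskip
\textit{Step 1: A family of divergences.} For a fixed polynomial $\Psi$ in two variables, let
\[
Z[\Psi]\coloneqq\frac1{\sqrt N}\sum_c\partial_c\bigl(v(x_c;x)\,e_{a\eta}\,\Psi(G,q)\bigr).
\]
This function is orthogonal to $\A$ by Lemma \ref{l-div}. It is $e_{a\eta}$ times a trigonometric polynomial of degree at most $M(1+\deg\Psi)$ in each variable, so it satisfies (a).

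The terms of $Z[\Psi]$ indexed by $d\notin S$ add up to
\[
e_{a\eta}\Bigl(G\Psi+\frac{\partial\Psi}{\partial G}\cdot\frac1N\sum_{d\notin S}v(x_d)v''(x_d)\Bigr).
\]
By \eqref{e-q} and independence, $\frac1N\sum_{d\notin S}v(x_d)v''(x_d)=-q+O(N^{-1/2})$ in every $L^p$ with $p<\infty$.

In the terms indexed by $c\in S$, differentiating $e_{a\eta}$ contributes a total of
\[
\frac{2\pi ia}{\sqrt N}\,e_{a\eta}\Psi\sum_{c\in S}\eta_cv(x_c)=i(\lambda+o(1))\,q\,e_{a\eta}\Psi.
\]
The other derivatives contribute $O(N^{-1/2})$ in $L^2$. Indeed, $\partial_c(v(x_c;x))$ and $\partial_cq$ are bounded, while
\[
\partial_cG=-\frac{\eta_c}{\sqrt N}\sum_{d\notin S}b_M''(x_d-x_c)
\]
is bounded in every $L^p$ with $p<\infty$ because $b_M''$ has mean $0$. Altogether, we have in $L^2$
\begin{equation}\label{e-stein}
Z[\Psi]=e_{a\eta}\,(\mathcal{L}\Psi)(G,q)+o(1),\qquad\text{where}\qquad\mathcal{L}\Psi\coloneqq(G+i\lambda q)\Psi-q\frac{\partial\Psi}{\partial G}.
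\end{equation}

\textit{Step 2: The choice of $\Psi$.} For the moment, treat $G$ and $q$ as indeterminates, and define the Hermite polynomials $\He_k(G,q)$ by $\sum_k\He_kt^k/k!=e^{tG-t^2q/2}$. They satisfy $(G-q\,\partial/\partial G)\He_k=\He_{k+1}$. Thus, for any polynomial $u$ in $q$ alone,
\[
\mathcal{L}(u\He_k)=u\He_{k+1}+i\lambda qu\He_k.
\]
By induction on $k$, the polynomial $u\cdot(\He_k-(-i\lambda q)^k)$ lies in the image of $\mathcal{L}$.

Given $J\ge1$, write $\exp_J(t)\coloneqq\sum_{k=0}^Jt^k/k!$, take $u=\exp_J(-\lambda^2q)$, and set
\[
\Theta_J\coloneqq1+u\sum_{k=1}^J\frac{(i\lambda)^k}{k!}\bigl(\He_k-(-i\lambda q)^k\bigr).
\]
Then $1-\Theta_J=\mathcal{L}\Psi_J$ for some polynomial $\Psi_J$, which does not depend on $n$ or $\eta$. If $G$ is a centered normal variable with variance $q$, then $\E(\He_j\He_k)$ is $k!\,q^k$ for $j=k$ and $0$ otherwise, so that
\begin{equation}\label{e-Theta}
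\E|\Theta_J|^2=\bigl(1+u-u\exp_J(\lambda^2q)\bigr)^2+u^2\bigl(\exp_J(\lambda^2q)-1\bigr).
\end{equation}
As $J\to\infty$, this tends to $e^{-2\lambda^2q}+e^{-2\lambda^2q}(e^{\lambda^2q}-1)=e^{-\lambda^2q}$, uniformly for $q$ in a bounded set. Since $0\le q_\eta\le M^4$, we may fix $J$ so that \eqref{e-Theta} is at most $e^{-\lambda^2q}+\varepsilon/2$ throughout this range.

Now let $Z_\eta\coloneqq Z[\Psi_J]$. By \eqref{e-stein}, we have $\|e_{a\eta}-Z_\eta\|=\|\Theta_J(G,q)\|+o(1)$. The convergence of the conditional moments of $G$ then gives (b) for all large $n$.
\end{proof}

\subsection{Proof of the limit profile}

\begin{proof}[Proof of Theorem \ref{t-profile}]
The case $\xi=\infty$ follows from Theorem \ref{t-many} (b). For $\xi<\infty$, the required lower bound on $\rho_n(a)^2$ is given by \eqref{e-lower} and Lemma \ref{l-one} (c), and this settles $\xi=0$. It remains to prove the upper bound for $0<\xi<\infty$.

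Fix $M\ge2$ and $\varepsilon>0$, and let $\lambda=2\pi\xi$. Write any $F\in\F$ of norm $1$ as $F_0+F_1$, where $F_0=\sum_\eta\hat F(\eta)e_\eta$ collects the frequencies with $|\eta|<M$. With $Z_\eta$ as in Lemma \ref{l-low}, we have
\[
TK_aF_0=T\sum_{0<|\eta|<M}\hat F(\eta)(e_{a\eta}-Z_\eta).
\]
Once $a>2C$, the functions $e_{a\eta}-Z_\eta$ have pairwise disjoint sets of frequencies, by Lemma \ref{l-low} (a), and are therefore orthogonal. Lemmas \ref{l-low} (b) and \ref{l-gauss} now give, for all large $n$,
\[
\|TK_aF_0\|^2\le\int_0^1e^{-\lambda^2p_M(y)}\,dy+\varepsilon.
\]
Also, Theorem \ref{t-many} (a) with $R=M^2$ gives $\|TK_aF_1\|\le M^{-1/2}(1+\sqrt N/a)$ for all large $n$. Both bounds are uniform in $F$, so Lemma \ref{l-model} (c) implies
\[
\limsup_{n\to\infty}\rho_n(a)\le\biggl(\int_0^1e^{-\lambda^2p_M(y)}\,dy+\varepsilon\biggr)^{1/2}+\frac{1+1/\xi}{\sqrt M}.
\]
Let $\varepsilon\to0$ and $M\to\infty$, and apply \eqref{e-bridge}.
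\end{proof}

\section{The four spectral gaps}\label{s-gaps}

We return to the gaps defined in Section \ref{ss-gaps}. The results above suggest that $P$ behaves like a nilpotent shift of length $\frac12\log_2n$, and the next theorem confirms this for the last three gaps. The lower bounds in (b) and (c) use the embedding of a contraction into a shift. Haagerup and de la Harpe \cite{HH} proved the corresponding bound on the numerical radius of a contraction that is exactly nilpotent.

\begin{thm}\label{t-gaps}
For the riffle shuffle of $n$ cards, as $n\to\infty$, we have
\begin{gather*}
\tag{a}\gamma_\times\sim\frac{2\pi^2}n,\\
\tag{b}\gamma_+\sim\frac{2\pi^2}{(\log_2n)^2},\\
\tag{c}\gamma_{\mathrm C}\sim\frac\pi{\log_2n},\\
\shortintertext{and}
\tag{d}\gamma_{\mathrm{ps}}\sim\frac2{\log_2n}.
\end{gather*}
\end{thm}

\begin{proof}
Part (a) is Theorem \ref{t-few} (b) with $a=2$. For the rest, let
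\[
L\coloneqq\tfrac12\log_2n,\qquad J_-\coloneqq\lfloor L-\sqrt L\rfloor,\qquad J_+\coloneqq\lceil L+\sqrt L\rceil.
\]
Recall that $\|P^k\|=\rho_n(2^k)$. Theorem \ref{t-many} (b) gives
\begin{equation}\label{e-late}
\delta\coloneqq\|P^{J_+}\|=O(2^{-\sqrt L/2})=o(L^{-2}),
\end{equation}
whereas Lemma \ref{l-one} (a) gives
\begin{equation}\label{e-early}
\|E_{2^k}-TE_{2^k}\|^2=1-\Phi_n(2^k)=O(4^{k-L}).
\end{equation}

By \eqref{e-lower} and \eqref{e-early}, the ratio $(1-\|P^k\|^2)/k$ is $o(1/L)$ uniformly for $k\le J_-$. It is at most $1/J_-$ for $k>J_-$, and by \eqref{e-late} it is asymptotic to $1/L$ at $k=J_+$. This proves (d).

For (b) and (c) we need two quadratic forms. Given $t=(t_0,\dots,t_{J-1})\in\mathbb{R}^J$, put $t_J\coloneqq0$ and define
\[
\mathcal{N}(t)\coloneqq\sum_{k=0}^{J-1}(t_k-t_{k+1})^2\quad\text{and}\quad\mathcal{D}(t)\coloneqq t_0^2+\mathcal{N}(t).
\]
Their minima over unit vectors are $4\sin^2\frac\pi{4J+2}$ and $4\sin^2\frac\pi{2J+2}$, respectively \cite{FTT}. For $J\sim L$, these are asymptotic to $\pi^2/(4L^2)$ and $\pi^2/L^2$.

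First take $J=J_+$, and let $U\coloneqq(I-P^*P)^{1/2}$. For every $h$ of mean $0$, telescoping gives
\begin{equation}\label{e-tele}
\sum_{k=0}^{J-1}\|UP^kh\|^2=\|h\|^2-\|P^Jh\|^2.
\end{equation}
Let $f$ have mean $0$ and norm $1$, and set $t_k\coloneqq\|UP^kf\|$ for $k<J$. Then $|t|^2\ge1-\delta^2$ and $\|UP^Jf\|\le\delta$. Applying \eqref{e-tele} to $h=(I-P)f$, we obtain
\[
\|(I-P)f\|^2\ge\sum_{k=0}^{J-1}\|UP^kf-UP^{k+1}f\|^2\ge\mathcal{N}(t)-2\delta,
\]
and therefore
\[
2\re\langle(I-P)f,f\rangle=\|(I-P)f\|^2+\|Uf\|^2\ge\mathcal{D}(t)-2\delta.
\]
In view of \eqref{e-late}, we have $\gamma_{\mathrm C}^2\ge(1-o(1))\pi^2/(4L^2)$ and $2\gamma_+\ge(1-o(1))\pi^2/L^2$.

Next take $J=J_-$. For a unit vector $t\in\mathbb{R}^J$, let $F\coloneqq\sum_{k<J}t_kE_{2^k}$ and $f\coloneqq TF$. The $E_{2^k}$ are orthonormal, and \eqref{e-early} gives $\|f-F\|=O(2^{-\sqrt L})=o(L^{-2})$. Since $K_2^*E_1=0$ and $K_2^*E_{2^{k+1}}=E_{2^k}$, we have
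\[
(I-K_2^*)F=\sum_{k=0}^{J-1}(t_k-t_{k+1})E_{2^k}.
\]
Lemma \ref{l-model} (b) tells us that $P^*f=K_2^*f$, whence
\[
\|(I-P^*)f\|^2=\mathcal{N}(t)+o(L^{-2})\quad\text{and}\quad2\re\langle(I-P^*)f,f\rangle=\mathcal{D}(t)+o(L^{-2}).
\]
Neither $\gamma_{\mathrm C}$ nor $\gamma_+$ changes when $P$ is replaced by $P^*$, and $\|f\|\to1$. Choosing $t$ to minimize $\mathcal{N}$ and $\mathcal{D}$ in turn gives the matching upper bounds.
\end{proof}

\section{Conjectures}\label{s-conj}

We end with three statements that we have not proved.

\subsection{One card}

Let $\rho_n^{(1)}(a)$ be defined like $\rho_n(a)$, but with $f$ restricted to functions of the position of card $1$. The function $TE_1$ behind all of our lower bounds on $\rho_n(a)$ is of this kind. Hence Theorems \ref{t-few} and \ref{t-profile} remain true with $\rho_n^{(1)}(a)$ in place of $\rho_n(a)$. This asymptotic agreement is our evidence for the following analogue of Aldous's spectral gap conjecture, the original form of which was proved by Caputo, Liggett, and Richthammer \cite{CLR}.

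\begin{conjecture}
For all $n\ge2$ and $a\ge2$, we have $\rho_n(a)=\rho_n^{(1)}(a)$.
\end{conjecture}

\subsection{Rates of convergence}

As $\xi\to\infty$, the integral in Theorem \ref{t-profile} is asymptotic to $1/(2\pi^2\xi^2)$. This suggests that each riffle shuffle after the cutoff halves the maximal correlation. The uniform bound of Theorem \ref{t-many} (b) gains only a factor of $\sqrt2$ per shuffle, and we expect that it can be improved.

\begin{conjecture}
There is an absolute constant $C$ such that $\rho_n(a)\le C\sqrt n/a$ for all $n$ and $a$.
\end{conjecture}

Finally, Theorem \ref{t-gaps} (a) determines the relaxation time of the chain $P_2^*P_2$, but not its mixing time. For the random-to-random shuffle, which is the analogous symmetrization of the top-to-random shuffle, cutoff was proved by Bernstein and Nestoridi \cite{BN}.

\begin{conjecture}
The chain whose step is a riffle shuffle followed by an inverse riffle shuffle has a cutoff in total variation at $n\log n/(2\pi^2)$ steps.
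\end{conjecture}

\end{document}
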